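\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CO}{{\mathcal O}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\fh}{{\mathfrak h}}
\newcommand{\fn}{{\mathfrak n}}
\newcommand{\fl}{{\mathfrak l}}
\newcommand{\fs}{{\mathfrak s}}
\newcommand{\fu}{{\mathfrak u}}
\newcommand{\fsl}{{\mathfrak{sl}}}
\newcommand{\fhd}{\fh^\star}
\newcommand{\DC}{{\mathbb C}}
\newcommand{\DZ}{{\mathbb Z}}
\newcommand{\DN}{{\mathbb N}}
\newcommand{\DV}{{\mathbb V}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Rad}{\operatorname{Rad}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\PSPACE}{\mathsf{PSPACE}}
\newcommand{\GapP}{\mathsf{GapP}}

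\begin{document}

\title[The complexity of $\CO$]{The complexity of category $\CO$ over arbitrary Kac-Moody algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that computing the composition multiplicities of Verma modules over Kac-Moody algebras is $\PSPACE$--complete, already for integral antidominant highest weights with finite stabilizer. Unless $\PSPACE=\mathsf P^{\#\mathsf P}$, no signed counting formula gives the simple characters of all Kac-Moody algebras. The proof realizes the colength of an arbitrary rational element of $\DC[y_1,\dots,y_n]/(y_1^2,\dots,y_n^2)$ as a multiplicity over a non--symmetrizable algebra. We also show that every algebraic variety occurs, locally, in the conditions for the existence of a composition factor.
\end{abstract}

\maketitle

\section{Introduction}

The basic numerical problem about the category $\CO$ of a Kac-Moody algebra $\fg$ is to find the multiplicities $[M(\lambda):L(\mu)]$ of the simple modules in the Verma modules or, equivalently, the simple characters. This article determines how difficult that problem is when no assumption is made on the generalized Cartan matrix.

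We begin with the symmetrizable case. Kac and Kazhdan \cite{KK} proved that for fixed $\beta$ the set
$$
Z_\beta=\{\lambda\mid [M(\lambda):L(\lambda-\beta)]\ne0\}
$$
is a finite union of affine subspaces. For finite dimensional $\fg$, Soergel \cite{Soe} described the blocks of $\CO$ by means of a functor $\DV$ to modules over an algebra of coinvariants. Fiebig \cite{Fie} carried this method over to the non--critical blocks of a symmetrizable algebra that contain a dominant or antidominant weight with finite stabilizer. The multiplicities in these blocks are governed by Kazhdan-Lusztig polynomials, see \cite{KT,Fie,EW}.

Much of the theory is known to survive without symmetrizability. Kumar \cite{Kum1} and Mathieu \cite{Mat} proved the Weyl-Kac formula for the maximal integrable highest weight modules. Neidhardt \cite{Nei} obtained Kazhdan-Lusztig polynomials in the orbit of a dominant integral weight, assuming a parity conjecture and one further hypothesis. A recent preprint of Chen, Su and Yang \cite{CSY} proves that the Serre relations are always defining relations. So one might hope for a character formula that is valid for all highest weights and all Kac-Moody algebras. We show that the general problem is of a different nature.

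Let $C_n=\DC[y_1,\dots,y_n]/(y_1^2,\dots,y_n^2)$, the algebra of coinvariants of the Weyl group $(\DZ/2)^n$. For every $F\in C_n$ with rational coefficients and without constant term we construct a Kac-Moody algebra, an integral antidominant weight $\lambda$ with finite stabilizer and a weight $\mu$ such that
$$
[M(\lambda):L(\mu)]=\dim C_n/(F)
$$
(Theorem \ref{universality}). For $F$ of bounded degree the construction has polynomial size. We deduce our main result, that {\em the multiplicity problem is $\PSPACE$--complete}, even if all integers in the input are written in unary (Theorem \ref{pspace}).

Kostant's multiplicity formula and the non--recursive formulas for Kazhdan-Lusztig polynomials \cite{Bre} count, with signs, combinatorial objects that are easy to recognize. Our result rules out every formula of this kind, both for the multiplicities and for the dimensions of the weight spaces of $L(\lambda)$, unless $\PSPACE=\mathsf P^{\#\mathsf P}$ (Corollary \ref{no formula}). The linearity of the Kac-Kazhdan conditions fails as well: every algebraic variety is locally a linear section of some $Z_\beta$ (Theorem \ref{varieties}).

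The construction divides the simple roots into two sets $K$ and $N$. The $n$ roots in $N$ are pairwise orthogonal and $\lambda$ lies on their walls. Let $S_K(\lambda)$ be the matrix of the contravariant form in the weight $\lambda-\sum_{k\in K}\alpha_k$. There are two steps.
\begin{list}{}{}
\item[(A)] Under a non--degeneracy condition, a version of Soergel's functor for the roots in $N$ turns the contravariant form into the matrix $S_K(\lambda-\sum y_\ell\alpha_\ell)$ over $C_n$, and the kernel of this matrix computes a multiplicity (Proposition \ref{structure functor}).
\item[(B)] If $K$ consists of suitable non--symmetrizable triangles with one common vertex, then this matrix is equivalent to $\operatorname{diag}(1,\dots,1,F)$, and $F$ can be prescribed up to rescaling the variables (Proposition \ref{several triangles} and Section \ref{section multiplicities}).
\end{list}
Step (A) holds for every Cartan matrix. Step (B) rests on an irreducible quadratic factor in the determinant of a triangle, and this is where symmetrizability has to fail.

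The rank of our algebras is unbounded, and we make no hardness claim for a fixed algebra. Nor do our results exclude a Kazhdan-Lusztig formula in the orbit of a dominant weight. The composition factors we use come from imaginary roots, and the hypersurfaces on which they appear are non--linear analogs of the critical hyperplanes.

The Gram matrices and singular vectors of Section \ref{section preliminaries} go back, in the symmetric case, to Schechtman-Varchenko \cite{SV} and Reshetikhin-Varchenko \cite{RV}. Step (A) adapts the rank one case of the theory in \cite{Soe,Fie}. The idea of hiding a prescribed computation in a multiplicity is inspired by Williamson's work in positive characteristic \cite{Wil}, and Theorem \ref{varieties} is in the spirit of \cite{Vak}.

\section{Preliminaries}\label{section preliminaries}

Let $A=(a_{ij})_{i,j\in I}$ be a generalized Cartan matrix and $\fg=\fn^-\oplus\fh\oplus\fn^+$ the complex Kac-Moody algebra given by the Chevalley-Serre relations. We denote its generators by $e_i,f_i$, its simple roots by $\alpha_i$ and its simple coroots by $\alpha_i^\vee$, so $a_{ij}=\langle\alpha_j,\alpha_i^\vee\rangle$. We write
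$$
b_{ij}=-a_{ij}\quad(i\ne j),\qquad \lambda_i=\langle\lambda,\alpha_i^\vee\rangle,\qquad \alpha_\kappa=\sum_{k\in\kappa}\alpha_k\quad(\kappa\subset I).
$$
An integral weight $\lambda$ is called {\em antidominant} if $\lambda_i\le-1$ for all $i$. Its stabilizer under the shifted action of the Weyl group is then generated by the simple reflections with $\lambda_i=-1$. The general facts we use can be found in the first two chapters of \cite{Kum2}.

\subsection{Verma modules and multiplicities}
Let $v$ be the highest weight vector of $M(\lambda)$. Let $\omega$ be the anti--involution of $U(\fg)$ that fixes $\fh$ and exchanges $e_i$ and $f_i$. There is a unique bilinear form on $M(\lambda)$ with $(v,v)=1$ and $(xa,a')=(a,\omega(x)a')$. Its radical $\Rad(\lambda)$ is the maximal proper submodule, so $L(\lambda)=M(\lambda)/\Rad(\lambda)$.

Given $X$ in $\CO$ and $\mu\in\fhd$, there is a finite filtration of $X$ in which each subquotient is either some $L(\nu)$ with $\nu\ge\mu$ or has no weight $\ge\mu$. For $\nu\ge\mu$ the multiplicity $[X:L(\nu)]$ is the number of occurrences of $L(\nu)$ in such a local composition series.

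\subsection{Gram matrices}
For an ordering $u=(u_1,\dots,u_r)$ of a subset $\kappa\subset I$ put $f_u=f_{u_1}\cdots f_{u_r}$, and let $R_k(u)$ be the set of letters to the right of $k$ in $u$. For $k\in\kappa$ the Chevalley relations give
\begin{equation}\label{lowering}
e_kf_uv=\Bigl(\lambda_k+\sum_{l\in R_k(u)}b_{kl}\Bigr)f_{u\setminus k}\,v.
\end{equation}

\begin{lemma}\label{gram}
For two orderings $u,w$ of $\kappa$ we have
$$
(f_uv,f_wv)=\prod_{k\in\kappa}\Bigl(\lambda_k+\sum_{l\in R_k(u)\cap R_k(w)}b_{kl}\Bigr).
$$
\end{lemma}
\begin{proof}
Apply $e_{u_1},e_{u_2},\dots$ to $f_wv$ in this order and use (\ref{lowering}). When $e_k$ is applied, the other letters still present are those of $R_k(u)$.
\end{proof}

Choose a basis of $E_\kappa:=U(\fn^-)_{-\alpha_\kappa}$ among the $f_u$ and let $S_\kappa(\lambda)$ be the corresponding Gram matrix. Its entries are polynomials in $\lambda$. A spanning family of monomials $f_u$ is a basis as soon as its Gram matrix is invertible for one $\lambda$. This applies to all families used below.

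\subsection{Singular vectors}

\begin{lemma}\label{bethe}
Let $\kappa\ne\emptyset$, let $z_k$ for $k\in\kappa$ be distinct non--zero numbers, and put $x_{kl}=z_k/(z_k-z_l)$. Suppose that
\begin{equation}\label{bethe equations}
\lambda_k+\sum_{l\in\kappa\setminus k}b_{kl}x_{kl}=0\quad\text{for all $k\in\kappa$}.
\end{equation}
Then $\Rad(\lambda)$ contains the vector
$$
v_\kappa=\sum_u\frac{f_uv}{(z_{u_1}-z_{u_2})\cdots(z_{u_{r-1}}-z_{u_r})\,z_{u_r}},
$$
where $u$ runs over the orderings of $\kappa$.
\end{lemma}
\begin{proof}
Fix $k\in\kappa$ and an ordering $w$ of $\kappa\setminus k$. Put $g_0=0$, $g_i=1/(z_k-z_{w_i})$ for $0<i<r$ and $g_r=1/z_k$. Inserting $k$ into $w$ at the $i$--th position multiplies the coefficient of $w$ by $g_i-g_{i-1}$. We have
$$
\sum_{i=1}^r(g_i-g_{i-1})\Bigl(\lambda_k+\sum_{i\le j<r}b_{kw_j}\Bigr)=\frac{\lambda_k}{z_k}+\sum_{l\ne k}\frac{b_{kl}}{z_k-z_l}=0.
$$
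So $e_kv_\kappa=0$ by (\ref{lowering}). The remaining $e_i$ kill $v_\kappa$ for weight reasons.
\end{proof}

\subsection{Tensor products for $\fsl_2$}
Let $\Omega=(h+1)^2+4fe$ be the Casimir element of $\fsl_2$. It acts on the Verma module $M(k-1)$ by $k^2$. Let $V$ be the simple module with highest weight $m\in\DN$, and let $\Delta$ be the comultiplication. The algebra in the first part of the next lemma is one of Kirillov's family algebras \cite{Kir}.

\begin{lemma}\label{sl2}
\begin{enumerate}
\item The algebra $(\End V\otimes U(\fsl_2))^{\fsl_2}$ is generated by the images of the commuting elements $1\otimes\Omega$ and $\Delta(\Omega)$.
\item The eigenvalues of $\Omega$ on $V\otimes M(k-1)$ are the numbers $(k+i)^2$ with $i=m,m-2,\dots,-m$.
\item Let $m>0$ and let $P\subset V\otimes M(-1)$ be the generalized eigenspace of $\Omega$ for the eigenvalue $m^2$. Then the weight space $P_{-m-1}$ has dimension two, and $\Omega-m^2$ is non--zero on it.
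\end{enumerate}
\end{lemma}
\begin{proof}
(1) By \cite{Kos} we have $U(\fsl_2)=\DC[\Omega]\otimes\bigoplus_{k\ge0}H_k$, compatibly with the filtration by degree, where $H_k$ is the simple module of dimension $2k+1$ generated by $f^k$. Since $\End V\cong\bigoplus_{k\le m}H_k$, the invariants have a $\DC[\Omega]$--basis $\iota_0,\dots,\iota_m$ with $\iota_k\in\End V\otimes H_k$. The subalgebra generated by our two elements contains $\varpi=2h\otimes h+4e\otimes f+4f\otimes e$. For $k\le m$ the power $\varpi^k$ is a linear combination of the $\Omega^i\iota_j$ with $2i+j\le k$. The part of $\varpi^k$ whose second factor has weight $-2k$ is $4^ke^k\otimes f^k\ne0$. So $\iota_k$ occurs with a non--zero scalar coefficient, and we conclude by induction on $k$.

(2) The tensor product has a filtration with subquotients $M(k+i-1)$.

(3) There is an exact sequence $0\to M(m-1)\to P\to M(-m-1)\to0$, which gives the dimension. As $M(-1)$ is simple, $P$ is self--dual, so the sequence does not split. Hence $e$ is non--zero on $P_{-m-1}$. On this space $\Omega-m^2=4fe$, and $f$ is injective on $P$.
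\end{proof}

\section{The structure functor and the contravariant form}

\subsection{The structure functor}\label{subsection functor}
Suppose that $I=K\sqcup N$ with $N=\{1,\dots,n\}$ and $n\ge1$, that $a_{\ell\ell'}=0$ for distinct $\ell,\ell'\in N$, and that every vertex in $N$ is joined to a vertex in $K$. For $\ell\in N$ and $\kappa\subset K$ put
$$
m_\ell(\kappa)=\sum_{k\in\kappa}b_{\ell k},\qquad m_\ell=m_\ell(K)>0.
$$
Fix a weight $\lambda$ with $\lambda_\ell=-1$ for all $\ell\in N$, and define
$$
\mu=\lambda-\alpha_K-\sum_{\ell\in N}m_\ell\alpha_\ell,\qquad \lambda^t=\lambda-\sum_{\ell\in N}t_\ell\alpha_\ell\quad(t\in\DC^n).
$$
The entries of $S_K(\lambda^t)$ are polynomials in $t$. Substituting $y_\ell$ for $t_\ell$ gives a matrix $S_K(\lambda^y)$ over $C_n$.

Let $\fs\cong\fsl_2^n$ be the subalgebra belonging to $N$, with Casimir elements $\Omega_\ell$. For $X$ in $\CO$ let $\DV X\subset X_\mu$ be the simultaneous generalized eigenspace of the $\Omega_\ell$ for the eigenvalues $m_\ell^2$. The functor $\DV$ is exact, and $\dim\DV L(\mu)=1$ because $\mu_\ell=-m_\ell-1$.

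\begin{proposition}\label{structure functor}
\begin{enumerate}
\item There is an isomorphism $\DV M(\lambda)\cong E_K\otimes C_n$ which identifies $\DV\Rad(\lambda)$ with the kernel of $S_K(\lambda^y)$.
\item If $S_\kappa(\lambda)$ is invertible for all $\kappa\subsetneq K$, then
$$
[M(\lambda):L(\mu)]=\dim_\DC\ker S_K(\lambda^y).
$$
\end{enumerate}
\end{proposition}
\begin{proof}
Put $\fl=\fs+\fh$ and consider the parabolic decomposition $\fg=\fu^-\oplus\fl\oplus\fu^+$. For $\kappa\subset K$ let $U_\kappa\subset U(\fu^-)$ be the sum of the weight spaces with weights in $-\alpha_\kappa-\sum_\ell\DN\alpha_\ell$. The corresponding part of a Verma module $M(\nu)$ is the $\fl$--module $U_\kappa\otimes M_\fl(\nu)$, where $M_\fl(\nu)$ is the Verma module of $\fl$.

By the Serre relations $f_k$ generates, for $k\in K$, a finite dimensional simple $\fs$--module $V_k$ with highest weight $(b_{\ell k})_\ell$. The $V_k$ generate the Lie algebra $\fu^-$. So $U_\kappa$ is a quotient of a finite sum of copies of $\bigotimes_{k\in\kappa}V_k$, and its top weight space is $E_\kappa$. Hence
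\begin{equation}\label{top component}
U_\kappa\cong(E_\kappa\otimes V)\oplus U',
\end{equation}
where $V$ is simple with highest weight $(m_\ell(\kappa))_\ell$ and all simple summands of $U'$ have strictly smaller highest weights. Call the simultaneous generalized eigenspace of the $\Omega_\ell$ in $U_\kappa\otimes M_\fl(\lambda)$ for the eigenvalues $m_\ell(\kappa)^2$ the {\em extremal part}. By Lemma \ref{sl2}, (2), it is contained in $E_\kappa\otimes V\otimes M_\fl(\lambda)$.

Next we describe the radical. Put $U_\kappa^+=\omega(U_\kappa)$. The action of $U_\kappa^+$ on $M(\lambda^t)$ gives an $\fs$--linear map
$$
\Phi_t\colon U_\kappa\otimes M_\fl(\lambda^t)\to(U_\kappa^+)^\star\otimes M_\fl(\lambda^t).
$$
The module $M_\fl(\lambda)$ is simple, so its contravariant form is non--degenerate. Therefore $\ker\Phi_0$ is the intersection of $\Rad(\lambda)$ with $U_\kappa\otimes M_\fl(\lambda)$.

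The map $\Phi_t$ is induced by multiplication followed by the projection $U(\fg)\to U(\fl)$ along $\fu^-U(\fg)+U(\fg)\fu^+$. Both are equivariant for the adjoint action of $\fs$. Moreover, the center of $\fl$ acts on $M_\fl(\lambda^t)$ by a character that does not depend on $t$. So all $\Phi_t$ are induced by one element
$$
\Phi\in\bigl(\Hom(U_\kappa,(U_\kappa^+)^\star)\otimes U(\fs)\bigr)^\fs.
$$
The module $(U_\kappa^+)^\star$ has the same character as $U_\kappa$, so it has a decomposition like (\ref{top component}). Its top weight space is dual to $\omega(E_\kappa)$. With respect to our basis of $E_\kappa$ and the dual basis, the component of $\Phi$ between the two $V$--isotypic summands is a matrix with entries in $(\End V\otimes U(\fs))^\fs$. By Lemma \ref{sl2}, (1), applied to each factor of $\fs$, we can write it as $\Psi(1\otimes\Omega_\ell,\Delta(\Omega_\ell))$ for a matrix $\Psi$ of polynomials in $2n$ variables. On the top weight space $\Phi_t$ is given by the Gram matrix. Since $\lambda^t_\ell+1=-2t_\ell$, this means
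\begin{equation}\label{interpolation}
\Psi\bigl(4t_\ell^2,(m_\ell(\kappa)-2t_\ell)^2\bigr)=S_\kappa(\lambda^t)\quad\text{for all $t$}.
\end{equation}

Now take $\kappa=K$. By Lemma \ref{sl2}, (3), the $\mu$--weight space of the extremal part, which is $\DV M(\lambda)$, is isomorphic to $E_K\otimes C_n$, with $y_\ell$ acting as $(m_\ell^2-\Delta(\Omega_\ell))/4m_\ell$. On this space
$$
1\otimes\Omega_\ell=0=4y_\ell^2,\qquad\Delta(\Omega_\ell)=m_\ell^2-4m_\ell y_\ell=(m_\ell-2y_\ell)^2.
$$
As $\Phi_0$ commutes with the $\Omega_\ell$, it maps the extremal part into the $V$--isotypic summand of the target. By the polynomial identity (\ref{interpolation}) it acts on $\DV M(\lambda)$ as $S_K(\lambda^y)$. This proves (1).

Suppose that the hypothesis of (2) holds and let $\kappa\subsetneq K$. On each weight space of the extremal part, $\Phi_0$ is a matrix over a commutative local algebra. By (\ref{interpolation}) its reduction is the invertible matrix $S_\kappa(\lambda)$. So $\Rad(\lambda)$ has zero intersection with the extremal part of $U_\kappa\otimes M_\fl(\lambda)$.

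A local composition series gives
$$
\dim\DV\Rad(\lambda)=\sum_{\mu\le\nu\le\lambda}[\Rad(\lambda):L(\nu)]\,\dim\DV L(\nu).
$$
Consider a non--zero term and write $\nu=\lambda-\alpha_\kappa-\sum n_\ell\alpha_\ell$ with $\kappa\subset K$. The numbers $(\nu_\ell+1)^2$ are simultaneous eigenvalues of the $\Omega_\ell$ on $\Rad(\lambda)\cap(U_\kappa\otimes M_\fl(\lambda))$, so $|\nu_\ell+1|\le m_\ell(\kappa)$. On the other hand $m_\ell^2$ is an eigenvalue of $\Omega_\ell$ on $U_{K\setminus\kappa}\otimes M_\fl(\nu)$, so $m_\ell\le|\nu_\ell+1|+m_\ell(K\setminus\kappa)$. Hence $|\nu_\ell+1|=m_\ell(\kappa)$ for all $\ell$. The previous paragraph now forces $\kappa=K$, and then $n_\ell\in\{0,m_\ell\}$. If $n_\ell=0$, then $\nu_\ell=m_\ell-1$, so $f_\ell^{m_\ell}$ kills the highest weight vector of $L(\nu)$ and $L(\nu)_\mu=0$. Thus $\nu=\mu$, and (2) follows from (1).
\end{proof}

\begin{remark}
Take $\fg=\fsl_4$, let $K$ consist of the middle vertex $k$, and let $\lambda_k=0$. Then $S_K(\lambda^y)=y_1+y_2$, and we recover the familiar multiplicity $2$.
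\end{remark}

\subsection{The case of a triangle}\label{subsection triangle}
Let $b,c$ be integers with $b>0$, $c\ne0$ and $b+3c>0$. Consider the non--symmetrizable matrix
\begin{equation}\label{triangle matrix}
\begin{pmatrix}2&-b&-b-3c\\-1&2&-1\\-1&-1&2\end{pmatrix}
\end{equation}
with index set $\{0,1,2\}$. Put $p=\lambda_1+1$ and $q=\lambda_2+1$. We use all orderings as bases. Lemma \ref{gram} gives $S_{\{k\}}=\lambda_k$ and
\begin{equation}\label{edges}
\begin{aligned}
\det S_{\{0,1\}}&=\lambda_0\lambda_1(\lambda_0+bp),\\
\det S_{\{0,2\}}&=\lambda_0\lambda_2(\lambda_0+(b+3c)q),\\
\det S_{\{1,2\}}&=\lambda_1\lambda_2(\lambda_1+\lambda_2+1).
\end{aligned}
\end{equation}
For $\tau\subset\{1,2\}$ write
$$
S_{\{0\}\cup\tau}=\lambda_0G_\tau+B_\tau,
$$
where $G_\tau$ and $B_\tau$ do not depend on $\lambda_0$. The entries of $G_\tau$ are the products in Lemma \ref{gram} without the factor for $k=0$. For $(\lambda_1,\lambda_2)=(-2,-1)$ and the orderings $012$, $021$, $102$, $201$, $120$, $210$ we find
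\begin{equation}\label{matrix G}
G_{\{1,2\}}=\begin{pmatrix}
1&2&1&2&1&2\\
2&0&2&0&2&0\\
1&2&0&2&0&1\\
2&0&2&-2&0&-2\\
1&2&0&0&0&0\\
2&0&1&-2&0&-1
\end{pmatrix},\qquad\det G_{\{1,2\}}=-24.
\end{equation}
(Subtracting row $i+2$ from row $i$ for $i=1,\dots,4$ gives a block triangular matrix.)

\begin{lemma}\label{triangle determinant}
Put $\delta=4(p^2+pq+q^2)-3$ and
$$
\theta_\pm=b(p+q+1)+\frac c2\bigl(2p+4q+3\pm\sqrt\delta\bigr).
$$
Then the determinant of $S_{\{0,1,2\}}$ is
$$
\det G_{\{1,2\}}\cdot\lambda_0^2\,(\lambda_0+bp)(\lambda_0+(b+3c)q)(\lambda_0+\theta_+)(\lambda_0+\theta_-).
$$
\end{lemma}
\begin{proof}
Both expressions are polynomials, so we may take $(p,q)$ generic. The determinant has degree six in $\lambda_0$, with leading coefficient $\det G_{\{1,2\}}$. We locate its roots.

For $\lambda_0=0$ the two orderings ending in $0$ lie in the kernel, so $0$ is at least a double root. For $\kappa=\{0,1\}$ the equations (\ref{bethe equations}) say $x_{01}=p$ and $\lambda_0=-bp$. In this case the coefficients of $f_2v_\kappa$ form a non--zero vector in the kernel. In the same way we get the root $-(b+3c)q$.

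Now let $\kappa=\{0,1,2\}$ and $x=x_{12}$. Since $x_{kl}+x_{lk}=1$, the equations for $k=1,2$ say $x_{01}=x+p$ and $x_{20}=x-q$. We have $z_l/z_k=1-1/x_{kl}$. So three numbers $x_{01},x_{12},x_{20}\notin\{0,1\}$ come from distinct non--zero $z_k$ exactly if the three ratios have product one, that is, if
$$
(x+p-1)(x-1)(x-q-1)=(x+p)\,x\,(x-q).
$$
This equation is quadratic in $x$, with solutions
$$
x=\frac12+\frac{q-p}3\mp\frac{\sqrt\delta}6.
$$
The equation for $k=0$ becomes
$$
-\lambda_0=b(x+p)+(b+3c)(q+1-x)=\theta_\pm.
$$
The polynomial $\delta$ is not a square and $c\ne0$. So for generic $(p,q)$ the $x_{kl}$ avoid $0$ and $1$, and the numbers $0$, $bp$, $(b+3c)q$, $\theta_+$, $\theta_-$ are distinct. By Lemma \ref{bethe} we have found all six roots.
\end{proof}

We now specialize to $\lambda_1=-2+s$ and $\lambda_2=-1$, where $s$ is a formal variable. Then $q=0$ and $\delta=1-8s+4s^2$. Write $\sqrt\delta=1-2\sum_{k\ge1}h_ks^k$. The series $H=\sum h_ks^k$ satisfies $H=2s-s^2+H^2$, so
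$$
H=2s+3s^2+12s^3+57s^4+\cdots,
$$
and by induction all $h_k$ are positive integers. We obtain $\theta_-(0)=0$ and $\theta_+=c+\vartheta_c(s)$, where
\begin{equation}\label{series}
\vartheta_c(s)=(b-c)s-c\sum_{k\ge2}h_ks^k.
\end{equation}
At $s=0$ the four matrices $G_\tau$ have the determinants $1,-2,-1,-24$. So $X_\tau=G_\tau^{-1}B_\tau$ is defined over $\DC[[s]]$.

\begin{lemma}\label{eigenvalues}
For $\tau\ne\{1,2\}$ all eigenvalues of $X_\tau$ at $s=0$ lie in $\{0,-b\}$. The matrix $X_{\{1,2\}}$ is conjugate over $\DC[[s]]$ to the direct sum of the $1\times1$--matrix $c+\vartheta_c(s)$ and a matrix whose eigenvalues at $s=0$ lie in $\{0,-b\}$.
\end{lemma}
\begin{proof}
The polynomials $\det(\lambda_0+X_\tau)$ are given by (\ref{edges}) and Lemma \ref{triangle determinant}. Since $c\notin\{0,-b\}$, the factor $\lambda_0+\theta_+$ is prime to the other factors modulo $s$. This gives the splitting.
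\end{proof}

\subsection{The case of several triangles}\label{subsection several}
Choose the following data:
\begin{enumerate}
\item integers $n,r\ge1$ and an integer $b\ge4$ with $b>r$,
\item numbers $c_1,\dots,c_r\in\{-1,\,2b-1\}$,
\item linear forms $s_j=\sum_{\ell=1}^n\sigma_{j\ell}y_\ell$ for $j=1,\dots,r$, with $\sigma_{j\ell}\in\DN$, such that every $y_\ell$ occurs in some $s_j$.
\end{enumerate}
Let $K=\{0\}\cup\{j',j''\mid j=1,\dots,r\}$ and $N=\{1,\dots,n\}$. We define a generalized Cartan matrix on $K\sqcup N$. On $\{0,j',j''\}$ it is the matrix (\ref{triangle matrix}) with $c=c_j$. If $\sigma_{j\ell}>0$ we put $b_{j'\ell}=\sigma_{j\ell}$ and $b_{\ell j'}=1$. All other off--diagonal entries vanish. This matrix is indecomposable. Choose a weight $\lambda$ with
$$
\lambda_0=-\sum_jc_j,\qquad\lambda_{j'}=-2,\qquad\lambda_{j''}=-1,\qquad\lambda_\ell=-1,
$$
and define $\mu$ as in Section \ref{subsection functor}.

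\begin{proposition}\label{several triangles}
Let $\Theta=\sum_j\vartheta_{c_j}(s_j)\in C_n$. Then $\dim\DV M(\lambda)=6^r2^n$ and
$$
[M(\lambda):L(\mu)]=\dim\DV\Rad(\lambda)=\dim C_n/(\Theta).
$$
\end{proposition}
\begin{proof}
Let $\kappa\subset K$ and $\tau_j=\kappa\cap\{j',j''\}$. The generators belonging to $\tau_i$ and $\tau_j$ commute for $i\ne j$. If $0\notin\kappa$, then $S_\kappa(\lambda)$ is the tensor product of the $S_{\tau_j}(\lambda)$. These have the determinants $1$, $-2$, $-1$ or $-4$, so $S_\kappa(\lambda)$ is invertible.

Let $0\in\kappa$. A monomial $f_u$ depends only on the orderings that $u$ induces on the sets $\{0\}\cup\tau_j$, and every tuple of such orderings occurs. Let $G_j,B_j,X_j$ be the matrices of Section \ref{subsection triangle} for the subset $\tau_j$ of the $j$--th triangle. In Lemma \ref{gram} the factors with $k\in\tau_j$ involve only the $j$--th ordering. The factor with $k=0$ is $\lambda_0$ plus one term for each $j$. Hence
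\begin{equation}\label{tensor sum}
S_\kappa=\Bigl(\bigotimes_jG_j\Bigr)\Bigl(\lambda_0+\sum_jX_j\Bigr),
\end{equation}
where $X_j$ acts on the $j$--th tensor factor. This is invertible for generic $\lambda_0$, so the tuples index a basis of $E_\kappa$. In particular $\dim E_K=6^r$.

On $K$ the coordinates of $\lambda^y$ agree with those of $\lambda$, except that $\lambda^y_{j'}=-2+s_j$. So Lemma \ref{eigenvalues} applies to $X_j$ with $s=s_j$. At $y=0$ the eigenvalues of the second factor in (\ref{tensor sum}) are the sums $\sum_j(\xi_j-c_j)$, where $\xi_j\in\{c_j,0,-b\}$ is an eigenvalue of $X_j$. If $\xi_j\ne c_j$, then $\xi_j-c_j\equiv1$ modulo $b$. Since $r<b$, such a sum vanishes only if $\xi_j=c_j$ for all $j$. This requires $\kappa=K$, so $S_\kappa(\lambda)$ is invertible for $\kappa\ne K$.

For $\kappa=K$ take the tensor product of the splittings in Lemma \ref{eigenvalues}. The second factor in (\ref{tensor sum}) becomes the direct sum of the $1\times1$--matrix $\Theta$ and a matrix that is invertible at $y=0$, hence invertible over $C_n$. So the kernel of $S_K(\lambda^y)$ is isomorphic to the annihilator of $\Theta$ in $C_n$, which has dimension $\dim C_n/(\Theta)$. Now apply Proposition \ref{structure functor}.
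\end{proof}

\begin{remark}
For $n=1$, $r=2$, $b=4$ and $(c_1,c_2)=(-1,7)$ we have $\Theta=(5\sigma_{11}-3\sigma_{21})y_1$. So the multiplicity is $2$ if $5\sigma_{11}=3\sigma_{21}$, and $1$ otherwise. As long as $\sigma_{11},\sigma_{21}\ge4$, the Coxeter system, the numbers $\lambda_i$ and the coefficients of $\lambda-\mu$ do not change.
\end{remark}

\section{The multiplicities in category $\CO$}\label{section multiplicities}

It remains to see which elements $\Theta$ occur. Let $\gamma_k(c)$ be the coefficient of $s^k$ in $\vartheta_c(s)$. By (\ref{series}),
$$
\gamma_k(-1)>0>\gamma_k(2b-1)\quad\text{for all $k\ge1$}.
$$
So both signs are available in every degree, although the $\sigma_{j\ell}$ have to be non--negative.

\begin{theorem}\label{universality}
Let $n\ge1$ and let $F\in C_n$ have rational coefficients and no constant term. There are an indecomposable generalized Cartan matrix $A$, an integral antidominant weight $\lambda$ with finite stabilizer and a weight $\mu<\lambda$ such that
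$$
[M(\lambda):L(\mu)]=\dim C_n/(F).
$$
Fix $d$, and suppose that $F$ has degree at most $d$ and coefficients in $\{0,\pm1\}$. Then the size of $A$, its entries, the numbers $\lambda_i$ and the height of $\lambda-\mu$ are bounded by a polynomial in $n$, and these data can be computed in polynomial time.
\end{theorem}
\begin{proof}
Let $d\ge1$ bound the degree of $F$. Put $r_0=n+\sum_{k=1}^d\binom nk$ and $b=r_0+4$. We construct at most $r_0$ pairs $(c_j,s_j)$, allowing at first non--negative rational coefficients in the $s_j$. Start with the $n$ pairs $(2b-1,y_\ell)$.

Now run through $k=d,d-1,\dots,1$ and through the subsets $T\subset N$ with $k$ elements. Let $a$ be the coefficient of $y_T=\prod_{\ell\in T}y_\ell$ in $F-\Theta$, where $\Theta$ is formed with the pairs chosen so far. If $a\ne0$, choose $c\in\{-1,2b-1\}$ such that $\gamma_k(c)$ has the sign of $a$, choose $\ell_0\in T$, and add the pair $(c,s)$ with
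$$
s=\frac{a}{k!\,\gamma_k(c)}\,y_{\ell_0}+\sum_{\ell\in T\setminus\ell_0}y_\ell.
$$
Then $\vartheta_c(s)$ is $ay_T$ plus a combination of the $y_{T'}$ with $\emptyset\ne T'\subsetneq T$. So at the end $\Theta=F$.

Multiply all $s_j$ by a common denominator $D$ of their coefficients. We get data as in Section \ref{subsection several} with $\Theta(y)=F(Dy)$. Since $y\mapsto Dy$ defines an automorphism of $C_n$, Proposition \ref{several triangles} gives the stated multiplicity.

At least one $c_j$ equals $2b-1$, so $\lambda_0\le-(2b-1)+(r-1)\le-2$. Hence $\lambda$ is antidominant. The vertices with $\lambda_i=-1$ are the $j''$ and the elements of $N$. No two of them are joined, so the stabilizer of $\lambda$ is finite.

Finally, the construction has $d$ rounds. In round $k$ the common denominator is multiplied by at most $k!\,|\gamma_k(-1)\gamma_k(2b-1)|$. In that round each coefficient of $F-\Theta$ receives at most $r_0$ contributions, each of them of size at most a constant depending on $d$ times $b\max(1,|a|)$. For fixed $d$ all numbers therefore stay polynomially bounded. The height of $\lambda-\mu$ is at most $1+2r+nr$.
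\end{proof}

The quadratic factor in Lemma \ref{triangle determinant} also shows how far the sets $Z_\beta$ of the introduction are from being unions of affine subspaces.

\begin{theorem}\label{varieties}
Let $Y$ be a complex algebraic variety and $o\in Y$. There are an indecomposable Kac-Moody algebra, an element $\beta$ of its root lattice and a Zariski open subset $\mathcal U$ of an affine subspace of $\fhd$ such that $Z_\beta\cap\mathcal U$ is closed in $\mathcal U$ and isomorphic to a Zariski open neighbourhood of $o$ in $Y$.
\end{theorem}
\begin{proof}
First consider one triangle (\ref{triangle matrix}) and $\beta=\alpha_0+\alpha_1+\alpha_2$. The functions
$$
\xi=\tfrac2c\bigl(\lambda_0+b(p+q+1)\bigr)+2p+4q+3,\qquad\eta=2p+q
$$
and $q$ are affine coordinates on the space of all $(\lambda_0,\lambda_1,\lambda_2)$. The product $(\lambda_0+\theta_+)(\lambda_0+\theta_-)$ is $c^2/4$ times the irreducible polynomial
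$$
Q=(\xi-\eta)(\xi+\eta)-3q^2+3.
$$
Let $Q'$ be the product of the other factors in Lemma \ref{triangle determinant} and of the $\det S_\kappa$ with $\kappa\subsetneq\{0,1,2\}$. Where $Q'\ne0$, the radical has no weight above $\lambda-\beta$, so $\lambda\in Z_\beta$ if and only if $Q=0$. Each factor of $Q'$ is linear or independent of $\lambda_0$, and $Q'\ne0$ by (\ref{matrix G}). Hence $Q$ does not divide $Q'$. The planes $\xi-\eta=a$ with $a\ne0$ cut the surface $Q=0$ in pairwise disjoint parabolas, and $Q'$ vanishes identically on only finitely many of them. Fix one of the other planes.

We may assume that $Y$ is affine. Introduce a variable for each intermediate result in the evaluation of its equations, and express products by $2xx'=(x+x')^2-x^2-x'^2$. This presents $Y$ as the intersection of an affine subspace of $(\DC^2)^k$ with the product of $k$ parabolas $\{(x,x^2)\}$. The affine automorphisms of the plane that preserve a parabola act transitively on it. So we can identify each factor $\DC^2$ with our plane in such a way that the parabolas correspond and $Q'$ is non--zero at the image of $o$.

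Take $k$ disjoint triangles, connect them by one additional vertex, and let $\beta$ be the sum of the $3k$ simple roots of the triangles. In the weights between $\lambda$ and $\lambda-\beta$ the Gram matrices are tensor products of those of the triangles. Hence $[M(\lambda):L(\lambda-\beta)]$ is the product of the $k$ corresponding multiplicities. Lift our affine subspace of $\DC^{3k}$ to $\fhd$ by a linear section of the coordinate map, and let $\mathcal U$ be the subset on which all $k$ copies of $Q'$ are non--zero.
\end{proof}

\section{An application}

The {\em multiplicity problem} takes as input a generalized Cartan matrix, the coordinates $\lambda_i$ of an integral weight and the coefficients of some $\beta\in\sum\DN\alpha_i$, all written in unary. It asks for $[M(\lambda):L(\lambda-\beta)]$. We call a function {\em $\PSPACE$--hard} if every language in $\PSPACE$ can be decided in polynomial time with an oracle for it, and {\em $\PSPACE$--complete} if it can, in addition, be computed in polynomial space.

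For $g\in C_n$ let $\rk g$ be the rank of multiplication by $g$. This is the dimension of a space of partial derivatives, a quantity that was shown to be $\#\mathsf P$--hard in \cite{GKPT}. We need the following statement. The last step of its proof is the standard hardness argument for succinctly given determinants, cf.\ \cite{GKP}.

\begin{lemma}\label{colength}
It is $\PSPACE$--hard to compute $\dim C_n/(F)$, given $n$ in unary and $F\in C_n$ of degree at most $4$, with coefficients in $\{0,\pm1\}$ and without constant term.
\end{lemma}
\begin{proof}
Suppose we have an oracle for this problem. All variables introduced below have square zero, and all circuits are Boolean.

{\em Step 1. We can compute $\rk(g_1\cdots g_k)$ for $g_1,\dots,g_k\in C_n$ of degree at most $3$ with coefficients in $\{0,\pm1\}$.} Take new variables $w_i$ and put $g=\sum w_ig_i\in C':=C_{n+k}$. Then $g^k=k!\,w_1\cdots w_k\,g_1\cdots g_k$, so $\rk g^k=\rk(g_1\cdots g_k)$. Take further variables $z_1,\dots,z_a$. By the Clebsch-Gordan rule, multiplication by $z_1+\dots+z_a$ on $C_a$ has $\binom ai-\binom a{i-1}$ Jordan blocks of size $a+1-2i$ for $0\le i\le a/2$. The cokernel of $g+z$ on $C'\otimes\DC[z]/(z^j)$ is $C'/(g^j)$. So the oracle, applied to $g+z_1+\dots+z_a$, returns
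$$
\sum_{0\le i\le a/2}\left(\binom ai-\binom a{i-1}\right)\dim C'/(g^{a+1-2i}).
$$
Taking $a=0,\dots,k-1$ we successively find $\dim C'/(g^j)$ for $j\le k$.

{\em Step 2. We can compute $\rk g$ for $g=\sum_{\epsilon\in\{0,1\}^n}g_\epsilon y^\epsilon$, if the coefficients $g_\epsilon\in\{0,\pm1\}$ are given by a circuit.} Let the circuit have two output bits, one for non--vanishing and one for the sign. Using copying gates we may view it as a graph in which every wire joins two nodes and every node meets at most three wires. To each wire attach two variables $a,a'$. At its first end we represent the values $0,1$ by $a,a'$, and at its second end by $a',a$. The product of the two representatives is $aa'$ if the values agree, and zero otherwise.

To a gate attach the sum, over all assignments to its wires that are consistent with the gate, of the product of the representatives. To the $i$--th input node attach the representative of $0$ plus $y_i$ times the representative of $1$. To the first output node attach the representative of $1$. To the second attach the representative of $0$ minus that of $1$. A wire whose value is not used ends in a node carrying the sum of the two representatives. These polynomials are as in Step 1. Their product is $g\prod aa'$, where the product runs over all wires, and this element has the same rank as $g$.

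{\em Step 3. We can compute the rank of a $2^k\times2^k$--matrix $M$ whose entries lie in $\{0,\pm1\}$ and are given by a circuit.} View $M$ as a tensor with $2k$ binary indices. The odd ones describe the row and the even ones the column. Let $R\ge1$ and consider the path with vertices $1,\dots,2k$. Let $\Sigma_i$ be the set of all choices of one bit together with one label in $\{1,\dots,R\}$ for each edge at $i$. Define a tensor $T$ on $\prod\Sigma_i$ as follows. It is the entry of $M$ given by the bits if the two labels on every edge agree, and zero otherwise.

Take a variable $y_{i,x}$ for each $i$ and each $x\in\Sigma_i$, and put
$$
\hat y_{i,x}=\prod_{x'\in\Sigma_i\setminus x}y_{i,x'},\qquad g=\sum_{x_1,\dots,x_{2k}}T(x_1,\dots,x_{2k})\prod_i\hat y_{i,x_i}.
$$
For $R\le2k$ the coefficients of $g$ are given by a circuit that can be constructed in polynomial time, so Step 2 gives $\rk g$.

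A monomial containing two variables with the same $i$ kills $g$. Any other monomial has the form $\prod_{i\in J}y_{i,x_i}$ for a subset $J\subset\{1,\dots,2k\}$. Multiplying $g$ by it selects the slice of $T$ with the given $x_i$ for $i\in J$. Different $J$ give products of different multidegrees. Hence $\rk g=\sum_J\rk T_J$, where $T_J$ is the matrix obtained from $T$ by separating the indices in $J$ from the others. Define $M_J$ in the same way. The tensor $T$ is the tensor product of $M$ with one identity matrix of size $R$ for each edge, so
$$
\rk g=\sum_JR^{e(J)}\rk M_J,
$$
where $e(J)$ is the number of edges with exactly one end in $J$. This is a polynomial in $R$ of degree at most $2k-1$. Only the set of odd and the set of even indices have $e(J)=2k-1$. So the coefficient of $R^{2k-1}$ is $2\rk M$, and we find it by interpolation from $R=1,\dots,2k$.

{\em Step 4.} Consider a deterministic machine running in polynomial space, and an input for it. Add a step counter to the configurations, and let the machine, on accepting, clear its tape and wait until the counter is maximal. The transition graph, defined on all bit strings of some polynomial length $k$, is then acyclic and has out--degree at most one. It has a single final accepting configuration, and this has no successor. Add an edge from it to the initial configuration, and let $M$ be the identity minus the adjacency matrix. If the input is rejected, the graph is still acyclic, so $M$ is unipotent. If it is accepted, the graph contains a cycle, the rows belonging to the cycle add up to zero, and $M$ is singular. By Step 3 we can decide which case holds.
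\end{proof}

\begin{theorem}\label{pspace}
The multiplicity problem for Kac-Moody algebras is $\PSPACE$--complete. It remains so if the Cartan matrix is indecomposable and $\lambda$ is antidominant with finite stabilizer.
\end{theorem}
\begin{proof}
Hardness follows from Lemma \ref{colength} and Theorem \ref{universality} with $d=4$.

For the upper bound let $0\le\gamma\le\gamma'\le\beta$. There are at most exponentially many such pairs, and at most exponentially many words in the $f_i$ of each of these weights. The number $\dim L(\lambda-\gamma)_{\lambda-\gamma'}$ is the rank of the Gram matrix of all words of weight $\gamma-\gamma'$. Its entries can be computed in polynomial space by commuting the $e_i$ to the right. The number $\dim M(\lambda)_{\lambda-\gamma'}$ is the number of words minus the rank of the system of all two--sided multiples of Serre relations of that weight. The multiplicities are the solution of the unitriangular system
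$$
\dim M(\lambda)_{\lambda-\gamma'}=\sum_{\gamma\le\gamma'}[M(\lambda):L(\lambda-\gamma)]\,\dim L(\lambda-\gamma)_{\lambda-\gamma'}.
$$
Ranks and inverses of integer matrices can be computed in polylogarithmic parallel time \cite{Csa,Mul}, hence in space polylogarithmic in the length of the matrix. We recompute entries whenever they are needed, and so use polynomial space in total.
\end{proof}

The class $\GapP$ makes the notion of a signed counting formula precise. It consists of the functions $x\mapsto\sum_w\varepsilon(x,w)$, where $w$ runs over the bit strings of a length polynomial in that of $x$, and $\varepsilon(x,w)\in\{0,\pm1\}$ is computable in polynomial time. It is closed under signed sums of exponentially many terms \cite{FFK}.

\begin{corollary}\label{no formula}
Unless $\PSPACE=\mathsf P^{\#\mathsf P}$, neither $[M(\lambda):L(\lambda-\beta)]$ nor $\dim L(\lambda)_{\lambda-\beta}$ is a $\GapP$ function of $(A,\lambda,\beta)$. This holds even if $\lambda$ is integral and antidominant with finite stabilizer.
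\end{corollary}
\begin{proof}
A $\GapP$ function is a difference of two $\#\mathsf P$ functions. So the first claim follows from Theorem \ref{pspace}.

For the second claim let $m>0$ and consider the expression
$$
\dim X_{-m-1}-\dim X_{-m+1}+\dim X_{m-1}
$$
for a simple highest weight module $X$ of $\fsl_2$ with highest weight in $\{-m-1,-m+1,\dots,m-1\}$. It equals $1$ if the highest weight is $-m-1$, and $0$ in all other cases.

Now take the data of Theorem \ref{universality}. The image of $U_K\otimes M_\fl(\lambda)$ in $L(\lambda)$ has finite length over $\fs$. Its composition factors are tensor products of modules as above, with $m=m_\ell$ in the $\ell$--th factor. The number of those with highest weight $\mu$ is $\dim\DV L(\lambda)$. We apply the above expression in each factor and use Proposition \ref{several triangles}. With $(n_{\ell,0},n_{\ell,1},n_{\ell,2})=(0,1,m_\ell)$ we get
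$$
6^r2^n-\dim C_n/(F)=\sum_{i\in\{0,1,2\}^n}(-1)^{i_1+\dots+i_n}\dim L(\lambda)_{\mu+\sum_\ell n_{\ell,i_\ell}\alpha_\ell}.
$$
If the dimensions of the weight spaces were in $\GapP$, the $\PSPACE$--hard function of Lemma \ref{colength} would therefore be in $\GapP$ as well.
\end{proof}

\end{document}
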